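\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Cx}{\C\langle x\rangle}
\newcommand{\tp}{\mathrm{top}}

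\title[A perfect Positivstellensatz without convexity]{A perfect Positivstellensatz for nonconvex free semialgebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an operator-valued sum-of-squares theorem for systems of
noncommutative polynomial equations and inequalities of arbitrarily
high degree. The only hypothesis is a regularity condition on the
leading forms. Every polynomial of degree $\delta$ that is positive
semidefinite at the matrix solutions of such a system has a
certificate in which each term has degree at most $\delta$. Neither
convexity nor strict positivity is required. A Nullstellensatz for
the corresponding two-sided ideals holds with the same degree bound.
The condition is satisfied by generic systems of odd degree in
sufficiently many variables, and by random systems of fixed degrees
with probability tending to one. For a matrix inequality of degree at
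least three, it characterizes the leading forms near which the
theorem holds. The proof corrects an approximate solution by coupling
it to a solution of very large norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polynomial $f$ in one variable with coefficients in $B(\cH)$ that is
positive semidefinite on the real line factors as $f=B^*B$, where $B$
has half the degree of $f$. This is the real-line form of the operator
Fej\'er--Riesz theorem \cite{Ro}. It fails for two commuting variables,
even with scalar coefficients and any number of squares. Helton and
McCullough found that it survives for freely noncommuting variables
evaluated at matrices of all sizes \cite{He,Mc}; see \cite{JKMa} for
operator coefficients.

When the variables are constrained, one looks for a certificate built
from squares and from the constraints. Following \cite{HKM}, a
Positivstellensatz is called \emph{perfect} if it applies to every
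positive semidefinite polynomial and has optimal degree bounds. Such
theorems are known for spherical isometries and unitaries
\cite{HMP,Mc}, and for convex sets defined by linear matrix
inequalities \cite{HKM,JKMb}. Jindal, Klep, Levenson and McCullough
recently proved one for free products of a free group algebra with
finite-dimensional $C^*$-algebras \cite{JKLM}. No such theorem can hold
for all systems, because optimal values over matrix solutions are in
general not computable \cite{JNVWY}; see also \cite{MSZ}.

These results leave open which behaviour is typical. We show that,
when there are many more variables than constraints, it is the perfect
Positivstellensatz that is typical. It holds whenever the leading forms
of the constraints pass a test at one matrix point. The lower-order
terms are arbitrary, and every constraint may involve every variable.
There is no commutative analogue: on a basic closed semialgebraic set
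of dimension at least three, some nonnegative polynomial always lacks a
certificate \cite{Sc}.

We first fix notation and describe the test.

\subsection{The free algebra}
Let $\Cx$ be the free $*$-algebra on self-adjoint variables
$x=(x_1,\dots,x_n)$, and let $\Cx_\delta$ be the span of the words $w$ of
length $|w|\le\delta$. Write $\bS_D$ for the hermitian $D\times D$
matrices. A polynomial $p=\sum_w p_w\otimes w$ with matrix or operator
coefficients is evaluated at a tuple $X$ of square matrices by
$p(X)=\sum_w p_w\otimes w(X)$. Its \emph{leading form} $p^{\tp}$ is its
homogeneous part of highest degree.

\subsection{Free semialgebraic sets}
A \emph{system} $(g,h)$ consists of self-adjoint polynomials
\[
 g_j\in M_{\ell_j}(\C)\otimes\Cx\quad(1\le j\le s),
 \qquad h_j\in\Cx\quad(1\le j\le m),
\]
each of degree at least two. Either list may be empty. The solution
set is
\[
 \cD=\bigcup_{D\ge1}
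 \{X\in\bS_D^n: g_j(X)\succeq0 \text{ and } h_j(X)=0\text{ for all }j\},
\]
and $\cD^\circ$ is the subset on which every $g_j(X)$ is positive
definite. Let $\cI$ be the two-sided ideal generated by the $h_j$, and put
\[
 \cI_\delta=\operatorname{span}\{u\,h_j\,v:
 u,v\text{ words},\ |u|+\deg h_j+|v|\le\delta\}.
\]

\subsection{Regularity at infinity}
Let $p$ be a matrix polynomial of degree $k\ge2$. Given $Z\in\bS_D^n$
and a tuple $b=(b_1,\dots,b_n)$ of $D\times N$ matrices, form the
rectangular matrices $R_i=[\,Z_i\ \ b_i\,]$. The \emph{bordered leading
form} of $p$ is
\begin{equation}\label{e:border}
 \widehat p(Z,b)=\sum_{w=x_{i_1}\cdots x_{i_k}}
 p_w\otimes R_{i_1}^*Z_{i_2}\cdots Z_{i_{k-1}}R_{i_k}.
\end{equation}
The second tensor factor has size $D+N$, and the upper left block of
$\widehat p(Z,b)$ is $p^{\tp}(Z)$.

We call $(g,h)$ \emph{regular at infinity} if there is a pair $(Z,b)$,
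with $N=1$ and any $D$, such that
\begin{enumerate}[(R1)]
\item $\widehat g_j(Z,b)\succ0$ for every $j$;
\item the map
$(\widehat h_1,\dots,\widehat h_m):\bS_D^n\times(\C^{D\times N})^n\to\bS_{D+N}^m$
vanishes at $(Z,b)$ and has surjective derivative there.
\end{enumerate}
This is a condition of Mangasarian--Fromovitz type \cite{MF}, imposed
on the leading forms with one extra column.

\begin{example}\label{ex:regular}
For a scalar polynomial, write $p^{\tp}=\sum_{i,j}x_iM_{ij}(x)x_j$. Then
$\widehat p(Z,b)$ is the Gram matrix of the columns of $(R_i)_{i=1}^n$ for
the hermitian form $M(Z)=[M_{ij}(Z)]$. A positive definite subspace is
contained in one of maximal dimension. Hence a single scalar inequality
is regular at infinity exactly when, for some $Z\in\bS_D^n$,
\[
 g^{\tp}(Z)\succ0
 \quad\text{and}\quad
 M(Z)\text{ has more than $D$ positive eigenvalues.}
\]
The following are regular with $D=1$, whatever their lower-order terms.
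\begin{enumerate}[(i)]
\item An inequality with leading form $\sum a_{ij}x_ix_j$, where
$(a_{ij})$ is real symmetric with at least two positive eigenvalues.
\item An inequality with leading form $x_1^k+x_2^k$, $k\ge2$. Take
$Z=(1,1)$.
\item An equation with leading form $x_1^k+x_2^k-x_3^k-x_4^k$, $k\ge2$.
Take $Z=(1,1,1,1)$ and $b=(1,-1,1,-1)$, so that
$M(Z)=\diag(1,1,-1,-1)$. The derivative is onto because the leading
form has nonzero gradient at $Z$ and the vectors $M(Z)Z$, $M(Z)b$ are
linearly independent.
\end{enumerate}
\end{example}

\subsection{The main result}

\begin{theorem}\label{t:main}
Suppose $(g,h)$ is regular at infinity. Let $\cH$ be a Hilbert space
and let $f=f^*\in B(\cH)\otimes\Cx_\delta$. If $f(X)\succeq0$ for every
$X\in\cD^\circ$, then
\begin{equation}\label{e:cert}
 f=B^*B+\sum_{j=1}^s C_j^*(I_\cE\otimes g_j)C_j+F .
\end{equation}
Here $\cE$ is a finite ampliation of $\cH$, the polynomials $B$ and $C_j$
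have coefficients in $B(\cH,\cE)$ and $B(\cH,\cE\otimes\C^{\ell_j})$, and
\[
 2\deg B\le\delta,\qquad 2\deg C_j+\deg g_j\le\delta,\qquad
 F\in B(\cH)\otimes\cI_\delta .
\]
In particular, $C_j=0$ if $\deg g_j>\delta$.
\end{theorem}

The identity \eqref{e:cert} shows in turn that $f$ is positive
semidefinite on $\cD$ and at all bounded operator solutions. On the way
to Theorem~\ref{t:main} we determine the vanishing ideal.

\begin{theorem}\label{t:null}
Suppose $(g,h)$ is regular at infinity. A polynomial in $\Cx_\delta$
vanishes on $\cD^\circ$ if and only if it lies in $\cI_\delta$.
\end{theorem}

Thus $\cD^\circ\ne\emptyset$, we have $\cI\cap\Cx_\delta=\cI_\delta$, and the
finite-dimensional $*$-representations of $\Cx/\cI$ separate points.

\begin{remark}\label{r:size}
If $\dim\cH=r<\infty$, it is enough in Theorem~\ref{t:main} to test $f$
on tuples of size at most
\[
 (D+1)\,r\,\dim\Cx_{\lfloor\delta/2\rfloor},
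\]
where $D$ is the size in (R1) and (R2). Applying the theorem to
$f-\lambda I$ shows that the infimum of the smallest eigenvalue of $f$ on
$\cD$ is the value of a single semidefinite program. The hierarchy of
\cite{HM,PNA} is therefore exact as soon as its degree reaches that of $f$.
\end{remark}

\begin{remark}\label{r:lmi}
Convex constraints on additional variables can be included. Suppose
$(g,h)$ is a system in variables $(x,y)$, and that setting $y=0$
preserves the degrees and gives a system regular at infinity. Adjoin
an inequality $L(y)=I+\sum A_i\otimes y_i\succeq0$. Then
Theorem~\ref{t:null} holds for the enlarged system, and so does
Theorem~\ref{t:main} for odd $\delta$. When $L$ is the only constraint,
this is the convex Positivstellensatz of \cite{HKM,JKMb}.
\end{remark}

A sum of commutators never satisfies (R2), since its values have trace
zero. The method can be adjusted for this. For the moment map equation
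below, it shows that two commuting variables are the only exception.

\begin{theorem}\label{t:commutators}
Consider the single equation
\[
 h=i\sum_{j=1}^q(x_jy_j-y_jx_j)=0
\]
in $2q$ self-adjoint variables. The conclusions of
Theorems~\ref{t:main} and \ref{t:null} hold for $q\ge2$. The conclusion
of Theorem~\ref{t:main} fails for $q=1$.
\end{theorem}

\subsection{Necessity and genericity}
For one matrix inequality of degree at least three, regularity is
exactly the condition under which the perfect Positivstellensatz holds
robustly.

\begin{theorem}\label{t:converse}
Let $p$ be a self-adjoint homogeneous $\ell\times\ell$ matrix polynomial
of degree $k\ge3$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The inequality $p\succeq0$ is regular at infinity.
\item The conclusion of Theorem~\ref{t:main} holds for every inequality
$g\succeq0$ of degree $k$ with $g^{\tp}$ sufficiently close to $p$.
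\item For every $g$ of degree $k$ with $g^{\tp}$ sufficiently close to
$p$, each scalar polynomial of degree less than $k$ that is positive
semidefinite on $\{X:g(X)\succeq0\}$ is a sum of hermitian squares.
\end{enumerate}
\end{theorem}

In the next statement, the real vector space of self-adjoint forms of
a given degree carries the Euclidean norm of the coefficients.

\begin{theorem}\label{t:generic}
Fix degrees $k_1,\dots,k_c\ge2$ for $c$ scalar constraints, and
designate each constraint as an equation or an inequality.
\begin{enumerate}[\rm(i)]
\item If the degrees are odd and $n\ge2c+2$, then the system is regular
at infinity for an open dense set of leading forms.
\item For arbitrary degrees, let the leading forms be independent
standard Gaussians. Then the system is regular at infinity with
probability at least $1-\rho^{\lfloor n/(2c+2)\rfloor}$, where $\rho<1$
depends only on $k_1,\dots,k_c$.
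\end{enumerate}
\end{theorem}

\subsection{Comparison with earlier approaches}
The general Positivstellensatz of \cite{HM} applies to bounded systems.
It assumes strict positivity at all operator solutions and gives no
degree bound. The perfect theorems cited above rest on realizing a
truncated positive functional exactly. In \cite{HKM,JKMb}, convexity
ensures that a compression of a solution is again a solution. In
\cite{JKLM}, each relation involves one free factor, so partially
defined operators can be extended one factor at a time. Neither step is
available here.

Real Nullstellens\"atze are known for finitely generated left ideals
\cite{CHMN}. For two-sided ideals, \cite{KVV} treats relations that can
be solved rationally for some of the variables, and \cite{SSS} treats
homogeneous ideals without an involution.

Several ingredients below are borrowed. The passage from realization
to factorization, through Arveson's theorem and a Choi matrix, follows
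\cite{Mc,JKLM}. The compression of a strictly positive truncated
functional is as in \cite{HKM}. Nilpotent quotients are the usual tool
for homogeneous Nullstellens\"atze, as in \cite{SSS}. The matrix $M$ of
Example~\ref{ex:regular} is a relative of the middle matrix of
\cite{CHSY}. The new step is Proposition~\ref{p:complete}. It turns the
compressed tuple into an exact solution by coupling it to a very large
one, with an arbitrarily small effect on the prescribed moments.

The solution set of a regular system is unbounded. Our results
therefore do not contain the theorem of \cite{JKLM}, and they do not
apply to the algebras that arise from Bell inequalities.

\subsection{Reader's guide}
Section~\ref{s:prelim} computes a polynomial on a coupled tuple and
finds the bordered leading form as the main term.
Section~\ref{s:kernels} uses this to construct solutions, to prove
Theorem~\ref{t:null}, and to realize positive truncated kernels.
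Section~\ref{s:proofs} contains the proofs of Theorems~\ref{t:main} and
\ref{t:commutators}. Section~\ref{s:generic} proves
Theorems~\ref{t:converse} and \ref{t:generic}, and shows that the extra
column in (R1) and (R2) cannot be dropped.

\section{Preliminaries}\label{s:prelim}

\begin{lemma}\label{l:amplify}
If $(Z,b)$ satisfies {\rm(R1)} and {\rm(R2)} with one column, then
$(Z\otimes I_N,b\otimes I_N)$ satisfies them with $N$ columns.
\end{lemma}

\begin{proof}
By \eqref{e:border},
$\widehat p(Z\otimes I_N,b\otimes I_N)=\widehat p(Z,b)\otimes I_N$.
Let $T\in\bS_N$. The derivative at the amplified pair in the direction
$(\dot Z\otimes T,\dot b\otimes T)$ is the original derivative in the
direction $(\dot Z,\dot b)$, tensored with $T$. Such tensors span
$\bS_{(D+1)N}^m$ over $\R$.
\end{proof}

Fix spaces $\cF=\C^{D'}$ and $\cK=\C^N$. We shall also need
non-hermitian tuples. Let $\cZ$ be the complex vector space of triples
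$\zeta=(Z,b,c)$ of $n$-tuples of linear maps
\[
 Z_i:\cF\to\cF,\qquad b_i:\cK\to\cF,\qquad c_i:\cF\to\cK .
\]
It carries the conjugation $\zeta^\sharp=(Z^*,c^*,b^*)$. Extend
$\widehat p$ to a complex polynomial map on $\cZ$ by replacing $R_i^*$ in
\eqref{e:border} with the column with entries $Z_i,c_i$. If $p=p^*$, then
$\widehat p(\zeta^\sharp)=\widehat p(\zeta)^*$.

Given $t>0$, a positive definite $\Delta\in M_N(\C)$, and
$W\in M_N(\C)^n$, define operators on $\cF\oplus\cK$ by
\begin{equation}\label{e:X}
 X_i(\zeta)=\begin{bmatrix}tZ_i&t\,b_i\Delta\\ t\,\Delta c_i&W_i\end{bmatrix},
 \qquad
 S=\begin{bmatrix}I&0\\0&\Delta\end{bmatrix}.
\end{equation}
Put
\begin{equation}\label{e:mu}
 \mu=\max_i\bigl\{t^{-1},\ \|\Delta\|,\ t^{-1}\|W_i\|,\
 t^{-1}\|\Delta W_i\Delta^{-1}\|,\ t^{-1}\|\Delta^{-1}W_i\Delta\|\bigr\}.
\end{equation}
For matrix polynomials, we write $S$ and $\Delta$ in place of
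$I\otimes S$ and $I\otimes\Delta$.

\begin{lemma}\label{l:expand}
Let $p$ be a matrix polynomial of degree at most $k$, and set
\[
 P(\zeta)=t^{-k}S^{-1}\bigl(p(X(\zeta))-0\oplus p(W)\bigr)S^{-1}.
\]
This is a polynomial map on $\cZ$ of degree at most $k$. There is a
constant $C$, independent of $t$, $\Delta$ and $W$, such that the
following hold whenever $\mu\le1$.
\begin{enumerate}[\rm(i)]
\item The coefficients of $P$ have norm at most $C$.
\item If $k=\deg p\ge2$, then the coefficients of $P-\widehat p$ have
norm at most $C\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be a word of length $l\le k$. Expand
$t^{-k}w(X)=t^{l-k}w(X/t)$ by block multiplication. The terms are indexed
by sequences of $l+1$ symbols from $\{\cF,\cK\}$. The sequence consisting
only of $\cK$'s gives the term that is subtracted in $P$.

Take any other sequence and multiply its term by $S^{-1}$ on both
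sides. The result is $t^{l-k}$ times a product of matrices $Z_i,b_i,c_i$
and factors of three further kinds:
\begin{itemize}
\item a factor $t^{-1}\Delta^{-1}W_i\Delta$ for each step inside an initial
run of $\cK$'s;
\item a factor $t^{-1}\Delta W_i\Delta^{-1}$ for each step inside a final
run of $\cK$'s;
\item a factor $\Delta\,u(W/t)\,\Delta$, with $u$ a possibly empty word,
for each run of $\cK$'s that lies between two $\cF$'s.
\end{itemize}
Each of these factors has norm at most $\mu$, and $t^{l-k}\le\mu$ if
$l<k$. This proves (i).

Now let $k\ge2$. A term has no small factor precisely when $l=k$ and all
symbols other than the first and the last are $\cF$. These terms add up
to $\widehat p(\zeta)$, which proves (ii).
\end{proof}

\section{Positive truncated kernels and matrix solutions}\label{s:kernels}

Throughout this section, $(g,h)$ is regular at infinity.

\subsection{Completing a tuple to a solution}

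\begin{proposition}\label{p:complete}
For every $N\ge1$ there are a finite-dimensional space $\cF$ and constants
$\mu_0,\kappa>0$ with the following property. Call $(t,\Delta,W)$
\emph{admissible} if $\mu<\mu_0$ and
\begin{equation}\label{e:defect}
 t^{-\deg h_j}\,\|\Delta^{-1}h_j(W)\Delta^{-1}\|<\mu_0
 \qquad(1\le j\le m).
\end{equation}
To each admissible triple one can assign a tuple $X$ on $\cF\oplus\cK$,
where $\cK=\C^N$, so that:
\begin{enumerate}[\rm(a)]
\item $h_j(X)=0$ for every $j$;
\item for fixed $t$ and $\Delta$, the tuple $X$ is a holomorphic function
of $W$;
\item if $W$ is hermitian, then so is $X$, and
\[
 g_j(X)\succeq\bigl(0\oplus g_j(W)\bigr)+\kappa\,t^{\deg g_j}S^2
 \qquad(1\le j\le s);
\]
\item for $p\in\Cx_k$, the compression $p(X)_\cK$ of $p(X)$ to $\cK$
satisfies
\[
 \bigl\|\Delta^{-1}\bigl(p(X)_\cK-p(W)\bigr)\Delta^{-1}\bigr\|\le Ct^k,
\]
with $C$ independent of the triple.
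\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:amplify}, there is a pair $(Z,b)$ satisfying (R1) and
(R2) with $N$ columns and $\cF=\C^{DN}$. Put $\zeta_0=(Z,b,b^*)$ and
\[
 \Phi=(\widehat h_1,\dots,\widehat h_m):\cZ\longrightarrow
 \mathcal Y=B(\cF\oplus\cK)^m .
\]
Then $\Phi(\zeta_0)=0$. Complexifying a right inverse of the derivative in
(R2) gives a right inverse $\Lambda:\mathcal Y\to\cZ$ of $\Phi'(\zeta_0)$
with $\Lambda(y^*)=\Lambda(y)^\sharp$.

Let $\mathcal P$ be the finite-dimensional space of polynomial maps
$\cZ\to\mathcal Y$ of degree at most $\max_j\deg h_j$. Apply the
holomorphic implicit function theorem to
\[
 (E,y)\longmapsto(\Phi+E)(\zeta_0+\Lambda y)
\]
at the origin of $\mathcal P\times\mathcal Y$. It gives a holomorphic map
$E\mapsto\zeta(E)$, defined near $0$, with
\[
 \zeta(0)=\zeta_0,\qquad(\Phi+E)(\zeta(E))=0 .
\]
By local uniqueness, $\zeta(E)^\sharp=\zeta(E)$ for all small $E$ that
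satisfy $E(\zeta^\sharp)=E(\zeta)^*$ identically. If $m=0$, we simply use
$\zeta_0$.

Given a triple $(t,\Delta,W)$, define $E=(E_j)\in\mathcal P$ by
\[
 E_j(\zeta)=t^{-\deg h_j}S^{-1}h_j(X(\zeta))S^{-1}-\widehat h_j(\zeta).
\]
Lemma~\ref{l:expand}(ii) and \eqref{e:defect} give $\|E\|=O(\mu_0)$,
uniformly over admissible triples. For small $\mu_0\le1$ we may therefore
put $X=X(\zeta(E))$, and (a) holds. The coefficients of $E$ are
polynomials in the entries of $W$, which gives (b). The points $\zeta(E)$
stay in a bounded set, so Lemma~\ref{l:expand}(i) gives (d).

Suppose $W$ is hermitian. Then $X(\zeta^\sharp)=X(\zeta)^*$, and hence
$E(\zeta^\sharp)=E(\zeta)^*$. It follows that $X$ is hermitian. By (R1),
there is $\kappa>0$ with $\widehat g_j(\zeta_0)\succeq2\kappa I$ for all $j$.
By Lemma~\ref{l:expand}(ii), the hermitian matrix
\[
 t^{-\deg g_j}S^{-1}\bigl(g_j(X)-0\oplus g_j(W)\bigr)S^{-1}
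\]
differs from $\widehat g_j(\zeta_0)$ by $O(\mu_0)$. For small $\mu_0$ it is at
least $\kappa I$, which is (c).
\end{proof}

The rest of this section, and the proof of Theorem~\ref{t:main}, use
regularity only through Proposition~\ref{p:complete}.

\subsection{Proof of Theorem~\ref{t:null}}
Elements of $\cI_\delta$ vanish on $\cD^\circ$. For the converse, let $p\ne0$
have degree $k$ and vanish on $\cD^\circ$. Let $\mathcal J$ be the ideal
generated by the forms $h_j^{\tp}$. We show that $p^{\tp}\in\mathcal J$.

Let $\cK$ be the quotient of $\Cx$ by $\mathcal J$ and by all words of
length greater than $k$. Identify $\cK$ with $\C^N$, and let $T_i$ be left
multiplication by $x_i$ on $\cK$. Then $h_j^{\tp}(T)=0$ for every $j$. Take
$\mu_0$ from Proposition~\ref{p:complete}, choose $\varepsilon>0$ with
$\varepsilon\|T_i\|<\mu_0$ for all $i$, and set $\Delta=t^{-1/4}I$.

For $0\le\tau\le\varepsilon$ we have $h_j(\tau tT)=O(t^{\deg h_j-1})$ as
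$t\to\infty$, uniformly in $\tau$. The left side of \eqref{e:defect} at
$W=\tau tT$ is thus $O(t^{-1/2})$. For large $t$, the open set of
admissible $W$ therefore contains the segment from $0$ to
$\varepsilon tT$. Let $\Omega$ be the connected component containing this
segment.

For large $t$ we also have $g_j(0)+\kappa t^{\deg g_j-1/2}I\succ0$. By (a)
and (c), $X\in\cD^\circ$ for all hermitian $W$ near $0$. The holomorphic
function $W\mapsto p(X)$ vanishes at those $W$. The hermitian tuples are a
real form of $M_N(\C)^n$, so this function vanishes on all of $\Omega$.
Applying (d) at $W=\varepsilon tT$ now gives
\[
 \|p(\varepsilon tT)\|\le Ct^{k-1/2}.
\]
Divide by $t^k$ and let $t\to\infty$ to obtain $p^{\tp}(T)=0$. Apply this
operator to the class of $1$. Since $\mathcal J$ is homogeneous, we get
$p^{\tp}\in\mathcal J$.

Thus $p^{\tp}$ is a linear combination of products $u\,h_j^{\tp}v$ of
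degree $k$. Subtract from $p$ the same combination of the products
$u\,h_jv\in\cI_k$. The difference vanishes on $\cD^\circ$, and it is zero or
has lower degree. Induction on $k$ completes the proof.\qed

\subsection{Realization of truncated kernels}
Let $\cA=\Cx/\cI$, and let $\cA_e$ be the image of $\Cx_e$, with $\cA_e=0$
for $e<0$. Fix $\delta$. Put $g_0=1$, $\ell_0=1$, and
\[
 d=\lfloor\delta/2\rfloor,\qquad
 d_j=\lfloor(\delta-\deg g_j)/2\rfloor\quad(0\le j\le s).
\]
For each $j$, choose a set $\mathcal W_j$ of words of length at most $d_j$
whose classes form a basis of $\cA_{d_j}$. For a linear map
$\Theta:\cA_\delta\to M_r(\C)$, define $\Theta^\sharp(a)=\Theta(a^*)^*$ and
\begin{equation}\label{e:T}
 T^\Theta=\bigoplus_{j=0}^s
 \Bigl[\Theta\bigl(u^*(g_j)_{\alpha\beta}\,v\bigr)\Bigr]_{(\alpha,u),(\beta,v)} .
\end{equation}
In the $j$th summand, $1\le\alpha,\beta\le\ell_j$ and
$u,v\in\mathcal W_j$. Note that $T^{\Theta^\sharp}=(T^\Theta)^*$. We call
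$\Theta$ a \emph{positive truncated kernel} if $\Theta=\Theta^\sharp$ and
$T^\Theta\succeq0$.

\begin{lemma}\label{l:strict}
There is a functional $\lambda_0=\lambda_0^\sharp$ on $\cA_\delta$ with
$T^{\lambda_0}\succ0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:null}, evaluations at points of $\cD^\circ$ separate the
finite-dimensional space $\cA_d$. A finite direct sum of such points
gives $X\in\cD^\circ$ at which evaluation is injective on $\cA_d$. Since
$g_j(X)\succ0$ for all $j$, we can take
$\lambda_0(a)=\operatorname{tr}a(X)$.
\end{proof}

\begin{theorem}\label{t:realize}
Every positive truncated kernel $\Theta:\cA_\delta\to M_r(\C)$ is a limit of
maps $a\mapsto V^*a(X)V$, where $X\in\cD^\circ$ and $V$ is a linear map from
$\C^r$ to the space on which $X$ acts.
\end{theorem}

\begin{proof}
After adding a small multiple of $\lambda_0I_r$, we may assume that
$T^\Theta\succ0$. Extend $\Theta$ linearly to $\cA$ so that
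$\Theta=\Theta^\sharp$ still holds.

\smallskip
\noindent\emph{The compressed tuple.}
Give $\cK=\cA_d\otimes\C^r$ the inner product
\[
 \langle a\otimes\xi,a'\otimes\eta\rangle
 =\langle\Theta(a'^*a)\xi,\eta\rangle .
\]
Define hermitian operators $W_i$ on $\cK$ by
\[
 \langle W_i(a\otimes\xi),a'\otimes\eta\rangle
 =\langle\Theta(a'^*x_ia)\xi,\eta\rangle .
\]
Then $W_i(a\otimes\xi)=x_ia\otimes\xi$ for $a\in\cA_{d-1}$. Let
$e,e'\le d$, $a\in\cA_e$ and $a'\in\cA_{e'}$. We claim that
\begin{equation}\label{e:moments}
 \langle p(W)(a\otimes\xi),a'\otimes\eta\rangle
 =\langle\Theta(a'^*pa)\xi,\eta\rangle
 \qquad\text{if }e+e'+\deg p\le\delta .
\end{equation}
Indeed, $\delta\le2d+1$. Each word of $p$ can therefore be written as
$u'^*u$ or $u'^*x_iu$, with $|u|\le d-e$ and $|u'|\le d-e'$. For these words
\eqref{e:moments} follows from the definitions.

Write $\cK=\cK_0\oplus\cdots\oplus\cK_d$, where
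\[
 \cK_e=(\cA_e\otimes\C^r)\ominus(\cA_{e-1}\otimes\C^r).
\]
Each $W_i$ raises the index $e$ by at most one and is hermitian, so it
is block tridiagonal. Equation \eqref{e:moments} has two further
consequences.
\begin{enumerate}[(1)]
\item The $(e',e)$ block of $h_j(W)$ is zero if $e+e'+\deg h_j\le\delta$.
\item The compression of $g_j(W)$ to
$\C^{\ell_j}\otimes\bigoplus_{e\le d_j}\cK_e$ is positive definite.
\end{enumerate}

\smallskip
\noindent\emph{The weights.}
For $t>1$, let $\Delta$ act on $\cK_e$ as the scalar
\[
 \Delta_e=t^{\gamma e-\delta/2-1/4},\qquad\gamma=1-\frac1{4d+4}.
\]
Then $\|\Delta\|\le t^{-1/4}$. Since $W_i$ is tridiagonal,
$\|\Delta^{\pm1}W_i\Delta^{\mp1}\|=O(t^\gamma)$. Hence $\mu\to0$ as
$t\to\infty$. Moreover, $(1-\gamma)(e+e')\le\frac12-\frac1{2d+2}$ for
$e,e'\le d$, so
\begin{equation}\label{e:large}
 t^k\Delta_e\Delta_{e'}\ge t^{1/(2d+2)}
 \qquad\text{whenever }e+e'+k\ge\delta+1 .
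\end{equation}
By (1) and \eqref{e:large}, the left side of \eqref{e:defect} tends to
zero. Thus $(t,\Delta,W)$ is admissible for large $t$. Let $X^{(t)}$ be the
hermitian tuple given by Proposition~\ref{p:complete}. It satisfies all
the equations.

\smallskip
\noindent\emph{The inequalities.}
If $e>d_j$, then $2e+\deg g_j\ge\delta+1$, and \eqref{e:large} shows that
$t^{\deg g_j}\Delta_e^2\to\infty$. Together with (2), a Schur complement
argument gives
\[
 g_j(W)+\kappa t^{\deg g_j}\Delta^2\succ0
\]
for large $t$. By Proposition~\ref{p:complete}(c), $g_j(X^{(t)})\succ0$.
Hence $X^{(t)}\in\cD^\circ$.

\smallskip
\noindent\emph{The moments.}
Define $V\xi=1\otimes\xi\in\cK_0$, and let $p\in\Cx_\delta$. By
\eqref{e:moments}, $V^*p(W)V=\Theta(p)$. By
Proposition~\ref{p:complete}(d),
\[
 \|V^*p(X^{(t)})V-\Theta(p)\|\le C\|V\|^2\,t^\delta\Delta_0^2
 =C\|V\|^2\,t^{-1/2}.
\]
Letting $t\to\infty$ completes the proof.
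\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:main}}
Regard $f$ as an element of $B(\cH)\otimes\cA_\delta$. By
Theorem~\ref{t:realize}, every positive truncated kernel $\Theta$ satisfies
\begin{equation}\label{e:pos}
 (\id\otimes\Theta)(f)=\lim\,(I\otimes V)^*f(X)(I\otimes V)\succeq0 .
\end{equation}
Let $\cO\subseteq M_K(\C)$ be the self-adjoint space of the matrices
$T^\lambda$, where $\lambda$ ranges over the linear functionals on
$\cA_\delta$. Define
\[
 \Psi:\cO\to B(\cH),\qquad\Psi(T^\lambda)=(\id\otimes\lambda)(f).
\]

To see that $\Psi$ is well defined, suppose $T^\lambda=0$. Splitting
$\lambda$ into real and imaginary parts with respect to $\sharp$, we may
assume $\lambda=\lambda^\sharp$. Then both $\lambda$ and $-\lambda$ are positive
truncated kernels, and \eqref{e:pos} gives $(\id\otimes\lambda)(f)=0$.

Up to the canonical shuffle, a positive element of $M_r(\cO)$ is
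$T^\Theta$ for some linear map $\Theta:\cA_\delta\to M_r(\C)$. Replacing
$\Theta$ by $(\Theta+\Theta^\sharp)/2$ does not change $T^\Theta$. Hence
\eqref{e:pos} says that $\Psi$ is completely positive.

By Lemma~\ref{l:strict}, multiplication on both sides by
$(T^{\lambda_0})^{-1/2}$ carries $\cO$ onto an operator system. Arveson's
theorem states that a completely positive map from an operator system
into $B(\cH)$ extends to a completely positive map on the ambient
$C^*$-algebra \cite[Theorem~7.5]{Pa}. We obtain a completely positive
extension $\widetilde\Psi:M_K(\C)\to B(\cH)$ of $\Psi$.

The rows of $M_K(\C)$ are indexed by the triples $\iota=(j,\alpha,u)$ in
\eqref{e:T}. The Choi matrix $[\widetilde\Psi(E_{\iota\iota'})]$ is positive.
So, with $\cE=\cH\otimes\C^K$, there are operators
$G_\iota\in B(\cH,\cE)$ such that
$\widetilde\Psi(E_{\iota\iota'})=G_\iota^*G_{\iota'}$. For $0\le j\le s$, let
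$C_j$ be the column with entries
\[
 \sum_{u\in\mathcal W_j}G_{(j,\alpha,u)}\otimes u,\qquad1\le\alpha\le\ell_j,
\]
and put $B=C_0$. Then $\deg C_j\le d_j$, and $C_j=0$ if $d_j<0$. For every
functional $\lambda$ on $\cA_\delta$,
\[
 (\id\otimes\lambda)\Bigl(\sum_{j=0}^sC_j^*(I_\cE\otimes g_j)C_j\Bigr)
 =\widetilde\Psi(T^\lambda)=(\id\otimes\lambda)(f).
\]
Therefore $F=f-\sum_{j=0}^sC_j^*(I_\cE\otimes g_j)C_j$ lies in
$B(\cH)\otimes(\cI\cap\Cx_\delta)$. By Theorem~\ref{t:null}, this space is
$B(\cH)\otimes\cI_\delta$.\qed

\subsection{Proofs of Remarks~\ref{r:size} and \ref{r:lmi}}
A map from an operator system into $M_r(\C)$ is completely positive once
it is $r$-positive \cite[Theorem~6.1]{Pa}. If $\dim\cH=r$, we thus need
\eqref{e:pos} only for kernels of size at most $r$. The tuples used for
these have size $(D+1)\dim\cK\le(D+1)\,r\dim\cA_d$. This proves
Remark~\ref{r:size}.

For Remark~\ref{r:lmi}, keep the $y$-components of $\zeta$ equal to zero in
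the proof of Proposition~\ref{p:complete}. Conclusions (a)--(d) are
unchanged, and in addition $L(X)=I\oplus L(W)$. It remains to check that
$L(W)\succ0$ wherever $X\in\cD^\circ$ was asserted. In the proof of
Theorem~\ref{t:null}, this holds because $W$ is near $0$. In the proof of
Theorem~\ref{t:realize}, with $\delta=2d+1$, the index $d_j$ belonging to
$L$ equals $d$, so it is statement (2) there.\qed

\subsection{Proof of Theorem~\ref{t:commutators}}
If $q=1$, the solutions are the commuting pairs and $\cA=\C[x_1,y_1]$. The
Motzkin polynomial
\begin{equation}\label{e:motzkin}
 1-3x_1^2y_1^2+x_1^4y_1^2+x_1^2y_1^4
\end{equation}
is nonnegative on $\R^2$ and is not a sum of squares
\cite[Chapter~1]{Mar}. Any self-adjoint lift of it is a counterexample.

Let $q\ge2$. It suffices to prove Proposition~\ref{p:complete} for this
equation. Given $N$, take $\cF=\C^N$. Let $A$ be a real diagonal matrix
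with distinct nonzero entries, and let $A'$ be the matrix with all
entries equal to $1$. Only scalars commute with both. Consider the pair
$(Z,b)$ whose rectangular matrices are
\[
 R_{x_1}=[\,A\ \ 0\,],\qquad R_{x_2}=[\,A'\ \ I\,],
\]
and zero for all other variables. Then $\widehat h(Z,b)=0$. In the
direction $\dot R_{y_j}=[\,Y_j\ \ \beta_j\,]$, $j=1,2$, the derivative of
$\widehat h$ is the hermitian matrix
\[
 \begin{bmatrix}
 i[A,Y_1]+i[A',Y_2]& i(A\beta_1+A'\beta_2-Y_2)\\
 *& i(\beta_2-\beta_2^*)
 \end{bmatrix}.
\]
The upper left block ranges over the orthogonal complement of the
commutant of $\{A,A'\}$, that is, over the traceless hermitian matrices.
The lower right block can then be prescribed using $\beta_2$, and the
off-diagonal block using $\beta_1$. Thus the map
\[
 \Phi(\zeta,\nu)=\widehat h(\zeta)+\nu\,(I\oplus0)
\]
has surjective derivative at $(\zeta_0,0)$.

Repeat the proof of Proposition~\ref{p:complete} with this $\Phi$ and the
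extra scalar unknown $\nu$. It gives (b)--(d), together with
$h(X)=-t^2\nu\,(I\oplus0)$. Since $h(X)$ has trace zero, $\nu=0$, and (a)
holds too.\qed

\section{Proofs of necessity and genericity}\label{s:generic}

\subsection{Proof of Theorem~\ref{t:converse}}
Condition (R1) is open in the leading form, so Theorem~\ref{t:main} shows
that (i) implies (ii). A certificate \eqref{e:cert} with $\delta<k$ does not
involve $g$, so (ii) implies (iii).

Assume (iii). Put $k_0=\lfloor(k-1)/2\rfloor\ge1$ and
$k_1=\lfloor k/2\rfloor$, so that $k_0+k_1=k-1$. Let
\[
 \sigma=\sum_{|w|\le k_1}w^*w,\qquad g=p-\eta\,I_\ell\otimes\sigma,
\]
where $\eta>0$ is small enough for (iii) to apply to $g$. Fix
$0<\varepsilon<1$. The polynomial
$\sum_{1\le|w|\le k_0}w^*w-\varepsilon^2$ has degree less than $k$. It is not
a sum of squares, since it is negative at $0$. By (iii), there are a
hermitian tuple $X$ and a unit vector $\xi$ with
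\begin{equation}\label{e:small}
 p(X)\succeq\eta\,I_\ell\otimes\sigma(X),\qquad
 \|w(X)\xi\|<\varepsilon\quad(1\le|w|\le k_0).
\end{equation}

A word $u$ with $1\le|u|\le k-1$ factors as $u'u''$, where
$1\le|u'|\le k_0$ and $|u''|\le k_1$. Hence, for every vector $v$,
\begin{equation}\label{e:outer}
 |\langle u(X)v,\xi\rangle|\le\varepsilon\,\langle\sigma(X)v,v\rangle^{1/2}.
\end{equation}
If $|u|\le k-2$, then $|u|\le2k_0$, and splitting $u$ in half gives
$|\langle u(X)\xi,\xi\rangle|\le1$.

Let $Q=I-\xi\xi^*$, let $Z_i$ be the compression of $X_i$ to $\xi^\perp$,
and let $b_i=QX_i\xi$. On $\xi^\perp\oplus\C\xi$ we have
\[
 \widehat p(Z,b)=\sum_{w=x_{i_1}\cdots x_{i_k}}
 p_w\otimes X_{i_1}QX_{i_2}Q\cdots QX_{i_k}.
\]
Expand each $Q$. The difference $\widehat p(Z,b)-p(X)$ is a sum of terms
\[
 \pm\,p_w\otimes
 \Bigl(\prod_{l=1}^{j-1}\langle u_l(X)\xi,\xi\rangle\Bigr)\,
 u_0(X)\,\xi\xi^*\,u_j(X),
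\]
one for each factorization $w=u_0u_1\cdots u_j$ into at least two
nonempty words. The scalar products have modulus at most $1$. Apply
\eqref{e:outer} to $u_0^*$ and to $u_j$. With \eqref{e:small}, this gives
\[
 \widehat p(Z,b)\succeq(\eta-C\varepsilon^2)\,I_\ell\otimes\sigma(X),
 \qquad C=2^{k-1}\sum_w\|p_w\|.
\]
Since $\sigma(X)\succeq I$, the right side is positive definite for small
$\varepsilon$. This forces $\xi^\perp\ne0$ and proves (i).\qed

\subsection{Proof of Theorem~\ref{t:generic}}
Call a $c$-tuple of forms \emph{good} if it satisfies (R2) at some pair
with one column, when all its members are treated as equations. The
good tuples form an open set, by the implicit function theorem.

A good tuple is regular however its members are designated. Indeed, by
surjectivity of the derivative, there is a nearby pair at which the
inequalities take the value $\varepsilon I$ and the equations take the value
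$0$. The derivative is still surjective there. It is therefore enough
to prove (i) and (ii) for good tuples.

\smallskip
\noindent\emph{A model tuple.}
Let $n\ge2c+2$, and let $z\in\R^n$ and $a\in\C^n$ be orthogonal unit
vectors. Extend them to an orthonormal family
$z,a,v_1,\dots,v_c,v_1',\dots,v_c'$ in which the $v_\alpha$ are real. This is
possible because $n-3\ge c$. For $v\in\C^n$, put
$x_v=\sum_i\overline{v_i}\,x_i$ and $R_v=\sum_i\overline{v_i}\,R_i$. Define
\[
 p_\alpha=r_\alpha+r_\alpha^*,\qquad
 r_\alpha=x_z^{k_\alpha-1}x_{v_\alpha}+x_a^*\,x_z^{k_\alpha-2}x_{v'_\alpha}.
\]
We evaluate at the pair
\begin{equation}\label{e:pair}
 Z_i=z_iJ,\qquad b_i=a_i\,\omega,
\end{equation}
in two cases. In the first, $D=1$ and $J=\omega=1$. In the second, the
degrees are odd, $D=2$, $J=\diag(1,-1)$ and $\omega=(1,1)^T$. In both cases
$J^{k_\alpha-1}=I$, and
\[
 R_z=[\,J\ \ 0\,],\qquad R_a=[\,0\ \ \omega\,],\qquad
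 R_{v_\alpha}=R_{v'_\alpha}=0 .
\]
Hence $\widehat p_\alpha(Z,b)=0$. Write
$\dot R_{v_\alpha}=[\,Y_\alpha\ \ \beta_\alpha\,]$ and
$\dot R_{v'_\alpha}=[\,Y'_\alpha\ \ \beta'_\alpha\,]$. The derivative of
$\widehat p_\alpha$ is
\[
 \begin{bmatrix}
 2Y_\alpha&\beta_\alpha+(Y'_\alpha)^*J\omega\\
 *&2\operatorname{Re}(\omega^*J\beta'_\alpha)
 \end{bmatrix}.
\]
The matrices $Y_\alpha\in\bS_D$ can be prescribed by choosing $\dot Z$. The
vectors $\beta_\alpha,\beta'_\alpha$ can then be prescribed by choosing
$\dot b$. So $p=(p_\alpha)$ satisfies (R2) at \eqref{e:pair}.

\smallskip
\noindent\emph{Proof of} (i).
Let $q=(q_\alpha)$ be any tuple of self-adjoint forms of the given odd
degrees. On $\R^n$ they are odd real functions. By the Borsuk--Ulam
theorem they have a common zero $z$ on the unit sphere. Let $M_\alpha$ be
the matrix of Example~\ref{ex:regular} for $q_\alpha$, evaluated at $z$.
Then $z^*M_\alpha z=0$. Since $n>c+1$, there is a unit vector $a\perp z$ with
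$z^*M_\alpha a=0$ for all $\alpha$. At the pair \eqref{e:pair} with $D=2$,
\[
 \widehat q_\alpha(Z,b)=
 \begin{bmatrix}
 (z^*M_\alpha z)\,J&(z^*M_\alpha a)\,\omega\\
 *&(a^*M_\alpha a)\,\omega^*J\omega
 \end{bmatrix}=0,
\]
because $\omega^*J\omega=0$.

Let $p$ be the model tuple for $z$ and $a$. The bordered forms of
$q+\tau p$ vanish at the same pair for every real $\tau$. Some maximal minor
of their derivative is a polynomial in $\tau$ with nonzero leading
coefficient. Hence $q+\tau p$ is good for all but finitely many $\tau$, and
the good tuples are dense.

\smallskip
\noindent\emph{Proof of} (ii).
The model with $D=1$ shows that the good tuples in $2c+2$ variables form
a nonempty open set. Its complement has Gaussian measure $\rho<1$. Choose
$\lfloor n/(2c+2)\rfloor$ disjoint blocks of $2c+2$ variables. Restrict the
random tuple to each block by setting the other variables equal to zero.
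The restrictions are independent standard Gaussians. If one of them is
good, then so is the whole tuple.\qed

\subsection{Limitations of the leading form alone}
If the column $b$ is deleted, (R1) and (R2) become the usual regularity
conditions on the leading forms. These do not suffice, even when the
degree of the certificate is unrestricted.

\begin{example}
Let $z=x_1+ix_2$ and $g=z^*z-1$. The leading form is positive at the
scalar point $(1,0)$. For a square matrix, $z^*z$ and $zz^*$ have the same
spectrum, so $f=zz^*-1$ is positive semidefinite on $\cD$. The unilateral
shift satisfies $g=0$ and $f\not\succeq0$. Hence $f$ has no certificate of
any degree.
\end{example}

\begin{example}
Let $h=x_1x_2+x_2x_1$, which has the nonsingular scalar zero $(1,0)$. In
$\cA$, the elements $s_1=x_1^2$ and $s_2=x_2^2$ are central. Thus
\[
 f=1-3s_1s_2+s_1^2s_2+s_1s_2^2
\]
is positive semidefinite on $\cD$. The algebra $\cA$ is free over
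$\C[s_1,s_2]$ with basis $1,x_1,x_2,x_1x_2$. If $a$ has coordinates
$a_0,\dots,a_3$, then the coefficient of $1$ in $a^*a$ is
\[
 |a_0|^2+s_1|a_1|^2+s_2|a_2|^2+s_1s_2|a_3|^2 .
\]
A representation of $f$ as a sum of hermitian squares in $\cA$ would
therefore express the Motzkin polynomial \eqref{e:motzkin} as a sum of
squares, which is impossible.
\end{example}

\end{document}
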